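\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{thm-restate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\down}{\operatorname{down}}
\newcommand{\up}{\operatorname{up}}

\title{Orientations of plane graphs with linear stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The stretch of an orientation $D$ of a graph $G$ is the largest value of $d_D(u,v)/d_G(u,v)$. Let $\sigma(\Phi)$ be the least number such that every connected bridgeless plane graph with faces of length at most $\Phi$ has an orientation of stretch at most $\sigma(\Phi)$. Kranakis, Morales Ponce and Stacho proved that $\sigma(\Phi)\le(\Phi-1)^3$. We determine the order of growth: $\sigma(\Phi)=\Theta(\Phi)$. In fact, the edges can be oriented so that each lies on a directed cycle covered by the boundaries of a constant number of faces. We also show that, in every proper minor-closed class, each graph has an orientation in which every edge on a $k$-cycle lies on a directed cycle of length polynomial in $k$. The bound of Chv\'atal and Thomassen for general graphs is exponential.
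\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $G$ be a connected graph. An \emph{orientation} $D$ of $G$ replaces each edge by one of the two arcs on its ends, and $D$ is \emph{strong} if each vertex can reach every other vertex along a directed path. Robbins~\cite{Robbins} proved that strong orientations exist exactly when $G$ has no bridge. The \emph{stretch} of a strong orientation $D$ is
\[
   \max_{u\ne v}\frac{d_D(u,v)}{d_G(u,v)}.
\]
This maximum is attained by a pair of adjacent vertices. So $D$ has stretch at most $\ell-1$ if and only if every arc lies on a directed cycle of length at most $\ell$. In a system of one-way streets, small stretch means that short trips stay short, which a small diameter does not guarantee. Related questions arise for sensor networks with directional antennas~\cite{KMS} and for geometric spanners~\cite{Buchin}.

Chv\'atal and Thomassen~\cite{CT} proved both a global and a local strengthening of Robbins' theorem. The global one says that a bridgeless graph of diameter $d$ has an orientation of diameter at most $2d^2+2d$; the optimal leading coefficient was found recently~\cite{Ai}. The local one says that every graph has an orientation in which each edge on a cycle of length $k$ lies on a directed cycle of length at most
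\begin{equation}\label{eq:CT}
   (k-2)\,2^{\lfloor (k-1)/2\rfloor}+2.
\end{equation}
This exponential bound is still the one used in current work, for example in~\cite{Feng}. Much better estimates are known if only the longest trips matter. Huang, Li, Li and Sun~\cite{HLLS} found orientations of diameter $O(kd)$ when every edge is on a cycle of length at most $k$. Guttmann-Beck and Hassin~\cite{GH} showed that a planar graph can be oriented so that its longest round trip grows by only a constant factor. Neither result controls the distance between nearby vertices.

In a plane graph, the faces supply short cycles. For $\Phi\ge3$, let $\sigma(\Phi)$ be the least number such that every connected bridgeless plane graph with faces of length at most $\Phi$ has an orientation of stretch at most $\sigma(\Phi)$. A cycle shows that $\sigma(\Phi)\ge\Phi-1$. Kranakis, Morales Ponce and Stacho~\cite{KMS} used a proper coloring of the faces with $\lambda$ colors to obtain stretch at most $(\Phi-1)^{\lceil(\lambda+1)/2\rceil}$. With the Four Color Theorem this gives $\sigma(\Phi)\le(\Phi-1)^3$. They obtained linear stretch only by allowing some edges to keep both directions. This leaves the following problem.

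\begin{problem}\label{prob:main}
What is the order of growth of $\sigma(\Phi)$?
\end{problem}

Liu~\cite{Liu} recently found the best possible orientation of a planar triangulation other than $K_4$. Color the faces properly with three colors, which is possible by Brooks' theorem, and direct each edge so that the face of smaller color is on its left. The faces of the two extreme colors become directed triangles. They contain every edge, so the stretch is $2$.

With four colors, the same rule gives $\sigma(\Phi)\le(\Phi-1)^2$. Indeed, an edge between colors $2$ and $3$ can be bypassed by walking around its face of color $2$ and making a detour around each adjacent face of color $1$. The square appears because up to $\Phi-1$ detours may be needed. We know of no earlier subquadratic bound.

We keep Liu's rule but order the faces differently, so that a constant number of detours always suffices. Throughout the paper,
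\[
   c:=3\cdot10^8 .
\]

\begin{restatable}{theorem}{facebound}\label{thm:faces}
Let $G$ be a connected bridgeless plane graph and let $\mathcal F$ be a set of faces of $G$. Then $G$ has a strong orientation $D$ with the following property. For each $f\in\mathcal F$ there is a set $K(f)\subseteq\mathcal F$ of at most $c$ faces such that every edge of $f$ lies on a directed cycle of $D$ contained in the union of the boundaries of the faces in $K(f)$.
\end{restatable}

The statement does not refer to lengths, so one orientation works for all choices of edge lengths. Faces outside $\mathcal F$ may be arbitrarily long. We deduce the two consequences for distances at once.

\begin{theorem}\label{thm:weighted}
Let $G$ be a connected bridgeless plane graph with positive edge lengths, and let $\Phi>0$. Then $G$ has a strong orientation $D$ such that $d_D(u,v)\le c\,\Phi$ whenever $u$ and $v$ lie on a common face of length at most $\Phi$.
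\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:faces} to the set $\mathcal F$ of faces of length at most $\Phi$. For $f\in\mathcal F$, let $D_f$ consist of the arcs on the boundaries of the faces in $K(f)$. Their total length is at most $c\,\Phi$. The boundary of $f$ is connected, and each of its edges is on a directed cycle of $D_f$. Hence all vertices of $f$ belong to one strong component of $D_f$, and any two are joined in both directions by paths of $D_f$.
\end{proof}

The next theorem is our main result. It settles Problem~\ref{prob:main}.

\begin{theorem}\label{thm:main}
For every integer $\Phi\ge3$,
\[
   4\left\lfloor\frac{\Phi}{3}\right\rfloor-1\;\le\;\sigma(\Phi)\;\le\;c\,\Phi .
\]
\end{theorem}

\begin{proof}
Adjacent vertices lie on a common face, so Theorem~\ref{thm:weighted} with unit lengths gives the upper bound. For the lower bound, replace each edge of $K_4$ by a path of length $t=\lfloor\Phi/3\rfloor$. All faces then have length $3t\le\Phi$. A strong orientation directs each of the six paths, and so defines a tournament on four vertices. This tournament has at most two directed triangles, and two triangles of $K_4$ cover only five edges. Thus some arc of the tournament is on no directed triangle. An edge of the corresponding path is on no directed cycle of length less than $4t$.
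\end{proof}

The proof of Theorem~\ref{thm:faces} takes place in the dual graph. Liu's argument uses two extreme classes of dual vertices, the sources and the sinks. We also use two extreme classes, but allow each vertex a bounded number of neighbors in its own class. Such a partition exists unless two vertices have many common neighbors. In that case the dual has separating $4$-cycles, and we place the parts inside them \emph{between} the two classes and order them recursively. The main point is that the number of detours does not grow with the depth of this recursion.

For cycles that are not facial, we obtain a polynomial bound in place of \eqref{eq:CT}. It holds in every proper minor-closed class, and in particular for all planar graphs. Here the objects that are colored are clusters of small diameter, which are provided by a theorem of Filtser~\cite{Filtser}.

\begin{restatable}{theorem}{minorbound}\label{thm:minor}
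For every integer $r\ge3$ there is a constant $a=O(r^2\log r)$ such that every $K_r$-minor-free graph has an orientation in which, for every $k$, each edge on a cycle of length $k$ lies on a directed cycle of length at most $k^a$.
\end{restatable}

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:preliminaries} states the known results that we use and proves two lemmas, on directed cuts and on partitions of planar graphs. Theorem~\ref{thm:faces} is proved in Section~\ref{sec:faces}, and Theorem~\ref{thm:minor} in Section~\ref{sec:minor}.

\medskip
We finish the introduction by fixing notation. Graphs are finite and simple. The \emph{length} of a face is the total length of the edges on its boundary, and edges have length $1$ unless stated otherwise. For a graph $X$ and a set $A\subseteq V(X)$, we write $X[A]$ for the subgraph induced by $A$. The set of vertices outside $A$ with a neighbor in $A$ is denoted by $N(A)$, and the set of edges with exactly one end in $A$ by $\delta(A)$. A vertex set \emph{covers} a set of edges if it contains an end of each of them.

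Suppose that $V(X)$ is linearly ordered. A path is \emph{increasing} if each of its vertices precedes the next; a single vertex is an increasing path. A set $A\subseteq V(X)$ is \emph{closed} if, for every $x\in A$, all neighbors of $x$ that precede $x$ belong to $A$. A union of closed sets is closed.

\section{Preliminaries}\label{sec:preliminaries}

The proof of Theorem~\ref{thm:faces} uses only Euler's formula and the Four Color Theorem~\cite{AH,RSST}. Any bound on the chromatic number of planar graphs would do, at the price of a larger $c$. The next two results are needed only for Theorem~\ref{thm:minor}.

\begin{theorem}[Chv\'atal and Thomassen~\cite{CT}]\label{thm:CT}
Every connected bridgeless graph of diameter at most $d$ has an orientation of diameter at most $2d^2+2d$.
\end{theorem}

\begin{theorem}[Filtser~\cite{Filtser}]\label{thm:Filtser}
For every $r\ge3$ there are positive integers $\beta=O(r)$ and $\tau=O(r^2)$ with the following property. For every $K_r$-minor-free graph $G$ and every $k\ge1$, there are $\tau$ partitions of $V(G)$ such that
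\begin{itemize}
\item[(i)] each part of each partition induces a connected subgraph of diameter at most $\beta k$, and
\item[(ii)] each ball of radius $k$ in $G$ is contained in a part of at least one of the partitions.
\end{itemize}
\end{theorem}

In the terminology of~\cite{Filtser}, these partitions form a strong sparse partition cover.

Let $G$ be a connected bridgeless plane graph, so that each edge is incident with two distinct faces. Let $G^*$ be the planar graph on the faces of $G$ in which two faces are adjacent if they share an edge. A linear order of $V(G^*)$ \emph{induces} an orientation of $G$: direct every edge so that the earlier of its two faces is on its left. This is the rule used in~\cite{Liu}, and it comes from Tutte's correspondence between face colorings and flows~\cite{Tutte}. Liu applies the following standard fact when $A$ is a single face or the complement of a single face.

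\begin{lemma}\label{lem:cut}
Let $D$ be induced by a linear order of $V(G^*)$, and let $A\subseteq V(G^*)$ be closed. Let $\partial A$ be the set of edges of $G$ incident with exactly one face in $A$. Then each edge of $\partial A$ lies on a directed cycle of $D$ contained in $\partial A$. Moreover, $D$ is strong.
\end{lemma}

\begin{proof}
Since $A$ is closed, each edge of $\partial A$ has its face in $A$ on its left. As we go around a vertex of $G$, we enter and leave $A$ alternately, so the edges of $\partial A$ at that vertex are alternately outgoing and incoming. Thus every vertex has equal in-degree and out-degree in $\partial A$, and $\partial A$ decomposes into directed cycles.

Initial segments of the order are closed, and each edge of $G$ belongs to $\partial A$ for some initial segment $A$. Hence every arc of $D$ is on a directed cycle. As $G$ is connected, $D$ is strong.
\end{proof}

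The next lemma takes the place of Brooks' theorem. It is a precolored version of a defective coloring theorem of Ossona de Mendez, Oum and Wood~\cite{OOW}, and we prove it by their method of deleting light edges.

\begin{lemma}\label{lem:defect}
Let $W$ be a planar graph in which any two vertices have at most $11$ common neighbors, and let $Z\subseteq V(W)$ with $|Z|\le4$. Then $V(W)\setminus Z$ can be partitioned into sets $S$ and $T$, possibly empty, such that
\begin{itemize}
\item[(i)] no vertex of $S$ has a neighbor in $Z$, and
\item[(ii)] $W[S]$ and $W[T]$ have maximum degree at most $390$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a counterexample with $|V(W)|+|E(W)|$ minimum. Call a vertex \emph{big} if it is in $Z$ or has degree more than $390$, and \emph{small} otherwise.

No two small vertices are adjacent. Otherwise delete the edge between them and take a partition of the resulting graph. This partition also works for $W$, since both ends of the edge lie outside $Z$ and have degree at most $390$.

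Every small vertex has degree at least $2$. Otherwise delete a small vertex $v$ of degree at most $1$ and take a partition of $W-v$. Add $v$ to $S$ if it has a neighbor in $T$, and to $T$ otherwise. Then (i) holds, and $v$ has no neighbor in its own class.

Let $b$ be the number of big vertices and put $b'=b-|Z|$. If $b'=0$, then $V(W)\setminus Z$ is independent and can be taken as $T$. So $b'\ge1$, and therefore $b\le5b'$.

We now count the edges at big vertices. At most $3b$ edges join two big vertices. Next, join two big vertices whenever they are the two neighbors of a small vertex of degree $2$. The resulting graph is planar, since a subdivision of it is a subgraph of $W$, so it has at most $3b$ edges. Each of them accounts for at most $11$ small vertices. Hence at most $66b$ edges are incident with small vertices of degree $2$.

Finally, suppose there are $t$ small vertices of degree at least $3$, incident with $e$ edges in total. These edges form a bipartite planar graph, so $3t\le e\le2(b+t)$, which gives $e\le6b$.

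The degrees of the big vertices therefore sum to at most
\[
   2\cdot3b+66b+6b=78b\le390\,b'.
\]
This is impossible, because each of the $b'$ big vertices outside $Z$ has degree more than $390$.
\end{proof}

\section{Plane graphs with short faces}\label{sec:faces}

Throughout this section, $X$ is a planar graph drawn on the sphere, and some of its vertices are \emph{marked}. In the application, $X=G^*$ and the marked vertices are the faces in $\mathcal F$. A \emph{region} is a set $R\subseteq V(X)$ such that $R$ contains a marked vertex and $N(R)$ consists of at most four vertices, all of them marked.

We first split a region into smaller regions and a part to which Lemma~\ref{lem:defect} applies.

\begin{lemma}\label{lem:region}
Every region $R$ contains a nonempty set $U$ of marked vertices such that
\begin{itemize}
\item[(i)] the vertex set of each component of $X[R\setminus U]$ either is a region or contains no marked vertex, and
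\item[(ii)] in the graph $X[U\cup N(R)]$, any two vertices have at most $11$ common neighbors.
\end{itemize}
\end{lemma}

\begin{proof}
Put $Z=N(R)$ and fix a marked vertex $p\in R$. Among all sets of marked vertices of $R$ that contain $p$ and satisfy (i), let $U$ be a smallest one. There is such a set, namely the set of all marked vertices of $R$.

Suppose that $x,y\in U\cup Z$ have twelve common neighbors $u_1,\dots,u_{12}$ in $U\cup Z$. Number them in the cyclic order of the paths $xu_iy$ around $x$, and put $u_{13}=u_1$. For $1\le j\le6$, let $\Gamma_j$ be the open disc that is bounded by the cycle $xu_{2j-1}yu_{2j+1}x$ and contains $u_{2j}$. These six discs are pairwise disjoint. Since $|Z\cup\{p\}|\le5$, one of them, say $\Gamma=\Gamma_j$, contains no vertex of $Z\cup\{p\}$.

Obtain $U'$ from $U$ by removing all vertices that lie in $\Gamma$. Then $p\in U'$. Also $u_{2j}\notin Z$, so $u_{2j}\in U\setminus U'$ and $|U'|<|U|$. We show that $U'$ satisfies (i), which is a contradiction.

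Let $C$ be the vertex set of a component of $X[R\setminus U']$. Then $N(C)\subseteq U'\cup Z$. The four vertices on the boundary of $\Gamma$ belong to $U'\cup Z$, so $C$ lies either in $\Gamma$ or outside the closure of $\Gamma$. In the first case $N(C)$ lies in the closure of $\Gamma$. As $\Gamma$ contains no vertex of $U'\cup Z$, the set $N(C)$ is contained in the set of four boundary vertices, and these are marked. In the second case $C$ is disjoint from $U\setminus U'$, and so it is also the vertex set of a component of $X[R\setminus U]$. In both cases $C$ is a region or contains no marked vertex.
\end{proof}

We can now construct the order.

\begin{lemma}\label{lem:order}
There is a linear order of $V(X)$ with the following property. For every marked vertex $v$ there is a set $K(v)$ of at most $c$ marked vertices such that each edge at $v$ belongs to $\delta(A)$ for some closed set $A$ for which $K(v)$ covers $\delta(A)$.
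\end{lemma}

\begin{proof}
We may assume that some vertex is marked, so that $V(X)$ is a region. Fix a proper coloring of $X$ with colors $1,2,3,4$, and put
\[
   s:=1+390+390^2+390^3 .
\]
Note that $5s<c$.

We order regions recursively, starting with $V(X)$. Given a region $R$, take $U$ as in Lemma~\ref{lem:region}. Apply Lemma~\ref{lem:defect} with $W=X[U\cup N(R)]$ and $Z=N(R)$ to obtain a partition of $U$ into sets $S_R$ and $T_R$. List the vertices of $R$ as follows:
\begin{enumerate}
\item first the vertices of $S_R$, in order of nondecreasing color;
\item then the components of $X[R\setminus U]$, one after another;
\item last the vertices of $T_R$, in order of nondecreasing color.
\end{enumerate}
A component without marked vertices is ordered arbitrarily. Every other component is a region, which we call a \emph{child} of $R$ and order by the same rule. The recursion ends because $U\neq\emptyset$.

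From now on we consider only the regions that occur in this recursion. Each of them is an interval of the order. Each marked vertex belongs to $S_R\cup T_R$ for exactly one of them. Call a vertex \emph{low} if it belongs to $S_R$ for some $R$.

For $v\in S_R$, let $\down(v)$ be the set of first vertices of increasing paths in $X[S_R]$ that end at $v$. For $v\in T_R$, let $\up(v)$ be the set of last vertices of increasing paths in $X[T_R]$ that start at $v$. Colors increase strictly along these paths, so the paths have at most three edges. By Lemma~\ref{lem:defect}(ii), each of the sets $\down(v)$ and $\up(v)$ consists of at most $s$ vertices, all of them marked.

\medskip
\noindent\textbf{Claim 1.} \emph{If $v$ is low, then $\down(v)$ is closed.}

\smallskip
Let $v\in S_R$ and $x\in\down(v)$, and let $y$ be a neighbor of $x$ that precedes $x$. By Lemma~\ref{lem:defect}(i), $x$ has no neighbor in $N(R)$, so $y\in R$. Since $S_R$ is an initial segment of $R$, we have $y\in S_R$. Hence $y\in\down(v)$.

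\medskip
\noindent\textbf{Claim 2.} \emph{For each region $R$, every vertex of $N(R)$ that precedes $R$ is low.}

\smallskip
This is clear for $R=V(X)$. Suppose that it holds for $R$, and let $R'$ be a child of $R$. Then $N(R')\subseteq S_R\cup T_R\cup N(R)$. The vertices of $S_R$ are low, and those of $T_R$ come after $R'$. A vertex of $N(R)$ that precedes $R'$ precedes the whole interval $R$, so it is low by assumption. The claim follows by induction.

\medskip
It remains to define $K(v)$. Suppose first that $v$ is low, and put $K(v)=\down(v)$. Consider an edge at $v$, and let $x$ be its earlier end. By Claim~1 we have $x\in\down(v)$, so $x$ is low and $\down(x)\subseteq\down(v)$. The set $\down(x)$ is closed, and it contains $x$ but no later vertex. Thus the edge belongs to $\delta(\down(x))$, and $K(v)$ covers this set.

Now suppose that $v\in T_R$. By Claim~2 we may define
\[
   A_0:=\bigcup_{\substack{z\in N(R)\\ z\text{ precedes }R}}\down(z),
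   \qquad A:=A_0\cup R,
   \qquad B:=A_0\cup N(R).
\]
The set $B$ is a union of at most four sets, each of the form $\down(z)$ or $\{z\}$. So it consists of at most $4s$ vertices, all of them marked. Every vertex of $A_0$ precedes $R$.

The set $A_0$ is closed by Claim~1. An earlier neighbor of a vertex of $R$ lies in $R$, or else lies in $N(R)$ and precedes $R$. Hence $A$ is closed. An edge of $\delta(A)$ either has an end in $A_0$ or joins $R$ to $N(R)$, so $B$ covers $\delta(A)$.

For each $x\in T_R$, the set $A\setminus\up(x)$ is also closed. Indeed, $T_R$ is a final segment of $A$. So if a vertex $y\in A$ has an earlier neighbor in $\up(x)$, then $y\in T_R$, and therefore $y\in\up(x)$. Moreover, $B\cup\up(x)$ covers $\delta(A\setminus\up(x))$.

Put $K(v)=B\cup\up(v)$, so that $|K(v)|\le5s<c$. Let $uv$ be an edge of $X$. There are three cases.
\begin{itemize}
\item If $u$ precedes $v$, then $u\in A$ because $A$ is closed, and $u\notin\up(v)$. So $uv\in\delta(A\setminus\up(v))$.
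\item If $v$ precedes $u$ and $u\in R$, then $u\in T_R$ and $\up(u)\subseteq\up(v)\setminus\{v\}$. So $uv\in\delta(A\setminus\up(u))$.
\item If $v$ precedes $u$ and $u\notin R$, then $u$ comes after $R$, and hence $u\notin A$. So $uv\in\delta(A)$.
\end{itemize}
In each case $K(v)$ covers the indicated set of edges.
\end{proof}

Observe that only one side of a region is controlled. The vertices of $N(R)$ that come after $R$ may have very many later neighbors, but the closed sets used for $T_R$ never include them. This is why the bound does not depend on the depth of the recursion.

\facebound*

\begin{proof}
Apply Lemma~\ref{lem:order} to $X=G^*$ with the faces in $\mathcal F$ marked, and let $D$ be the orientation induced by the resulting order. By Lemma~\ref{lem:cut}, $D$ is strong.

Let $e$ be an edge of a face $f\in\mathcal F$, and let $g$ be the other face incident with $e$. There is a closed set $A$ such that $fg\in\delta(A)$ and $K(f)$ covers $\delta(A)$. Then $e\in\partial A$, and every edge of $\partial A$ is on the boundary of a face in $K(f)$. By Lemma~\ref{lem:cut}, $e$ lies on a directed cycle contained in $\partial A$.
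\end{proof}

\section{Graphs with an excluded minor}\label{sec:minor}

A \emph{partial orientation} directs some of the edges of a graph. For $\ell\ge2$, call it \emph{$\ell$-good} if each of its arcs lies on a directed cycle of length at most $\ell$ formed by its arcs. The partitions in Theorem~\ref{thm:Filtser} will play the role of color classes. Parts of one partition do not interfere with each other, and an edge directed by an earlier partition can be crossed backwards by a short detour. The following lemma treats one partition.

\begin{lemma}\label{lem:extend}
Let $P$ be an $\ell$-good partial orientation of a graph $G$, and let $d\ge1$. Let $\mathcal Q$ be a partition of $V(G)$ in which every part induces a connected subgraph of diameter at most $d$. Then $P$ extends to a $4d^2\ell$-good partial orientation $P'$ that directs all edges of every cycle contained in a part of $\mathcal Q$.
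\end{lemma}

\begin{proof}
For each $Q\in\mathcal Q$, delete the bridges of $G[Q]$, and consider the resulting components that have at least one edge. Let $\mathcal J$ be the set of all these components. They are bridgeless and pairwise disjoint, and every cycle contained in a part of $\mathcal Q$ lies in one of them.

Let $J\in\mathcal J$ be contained in $G[Q]$. A path of $G[Q]$ with both ends in $J$ uses no bridge of $G[Q]$, so $J$ has diameter at most $d$. By Theorem~\ref{thm:CT}, $J$ has an orientation $O_J$ of diameter at most $4d^2$. Obtain $P'$ from $P$ by directing, for each $J\in\mathcal J$, the still undirected edges of $J$ as in $O_J$.

The arcs of $P$ keep their directed cycles. Let $u\to v$ be a new arc, say in $J$, and take a path from $v$ to $u$ in $O_J$ of length at most $4d^2$. Each arc $x\to y$ of this path either belongs to $P'$ or is the reverse of an arc of $P$. In the latter case $P$ contains a directed path from $x$ to $y$ of length at most $\ell-1$. Hence $P'$ contains a directed path from $v$ to $u$ of length at most $4d^2(\ell-1)$. Together with $u\to v$, it forms a directed cycle of length at most $4d^2\ell$.
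\end{proof}

\minorbound*

\begin{proof}
Let $G$ be $K_r$-minor-free, and let $\beta$ and $\tau$ be as in Theorem~\ref{thm:Filtser}. Put $k_i=2^{2^i}$ for $i\ge0$. We start from the empty partial orientation, which is $2$-good, and proceed in stages $i=1,2,\dots$.

In stage $i$, take the $\tau$ partitions given by Theorem~\ref{thm:Filtser} for the radius $k_i$. Apply Lemma~\ref{lem:extend} to them one at a time, with $d=\beta k_i$. A cycle of length at most $k_i$ is contained in a ball of radius $k_i$, and hence in a part of one of these partitions. So after stage $i$ all its edges are directed. At this point the partial orientation is $\ell_i$-good, where
\[
   \ell_i=2\,(4\beta^2)^{\tau i}\,(k_1k_2\cdots k_i)^{2\tau}.
\]
We stop after the first stage with $k_i\ge|V(G)|$, and direct any remaining edges arbitrarily.

Let $e$ be an edge on a cycle of length $k\ge3$, and choose $i\ge1$ with $k_{i-1}<k\le k_i$. No direction is ever changed, so $e$ lies on a directed cycle of length at most $\ell_i$. We have
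\[
   k_1k_2\cdots k_i\le k_i^2=k_{i-1}^4<k^4
   \qquad\text{and}\qquad
   2^i\le k_{i-1}<k .
\]
It follows that $\ell_i\le k^a$, where $a=1+8\tau+\tau\log_2(4\beta^2)=O(r^2\log r)$.
\end{proof}

\begin{remark}
Two questions remain open. First, Theorem~\ref{thm:main} determines $\sigma(\Phi)$ only up to a constant factor. We have not tried to optimize $c$, and the simple bound $(\Phi-1)^2$ is better than $c\,\Phi$ until $\Phi$ is very large. Second, we do not know whether $k^a$ in Theorem~\ref{thm:minor} can be replaced by $O(k)$ for planar graphs. Our linear bound applies to facial cycles, with the length bound $\Phi$ fixed before the orientation is chosen. For arbitrary cycles and all lengths simultaneously, we prove only the polynomial bound.
\end{remark}

\end{document}
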